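# Haldane insulator and collapse of dipolar lattice bosons with correlated tunneling: exact results

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a chain of bosons at unit density with nearest-neighbor interaction $V$ and correlated tunneling $T$, without truncating the site occupation. Numerical work has found a Haldane insulator and, at weak onsite repulsion $U$, many metastable configurations. We prove that the gas collapses exactly when $U$ is below a threshold, which equals $V-\sqrt{V^2-8T^2}$ in the dipolar regime. Below it we construct exponentially many long-lived arrays of droplets. When pair tunneling and an onsite three-body repulsion are included, we prove that a gapped Haldane insulator occupies an open parameter region containing both signs of $T$. On a subset of this region we obtain the ground state and its order parameters in closed form.

## I. Introduction

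Dipolar gases in optical lattices realize extended Bose-Hubbard models. In one dimension and at unit density these are predicted to host the Haldane insulator (HI), a gapped phase with hidden order in the density fluctuations [1]. The dipolar interaction also generates correlated tunneling and pair tunneling [2].

Kraus, Chanda, Zakrzewski, and Morigi [3] computed the phase diagram with correlated tunneling, allowing at most 8 or 10 bosons per site. They found that this term shrinks the HI and favors metastable configurations at small $U$. Phase separation at $T=0$ [4,5] and the effect of the dipolar tail [6] have also been studied numerically. In a related model, collapse was seen in exact diagonalization and its onset was estimated from the uniform mean-field energy [7]. Classical lattice solitons with nonlinear intersite coupling are known from optics [8].

Rigorous results on the Haldane phase mostly concern spin chains. They include matrix-product ground states [9,10], their stability [11], and the recent proof of the spin-1 Heisenberg gap [12]. Exact Haldane states are also known for spinful bosons in a flat band [13]. These results do not cover a uniform chain of spinless bosons with unbounded occupation.

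In this work we obtain rigorous counterparts of both findings of Ref. [3]. For their Hamiltonian we determine the exact collapse line. Below it, the numerical ground-state energy cannot converge with the occupation cutoff, and we prove that there are exponentially many metastable configurations. For the HI we need two further terms, pair tunneling and three-body repulsion. We then prove that the phase exists, to our knowledge for the first time in an untruncated, uniform, nearest-neighbor chain of spinless bosons.

Section II defines the model and the observables. Section III states and proves the results, and Sec. IV concludes. The Appendix establishes the stability of the gap.

## II. Extended Bose-Hubbard model

On a ring of $L$ sites we consider

$$
\begin{aligned}
H={}&\sum_j\Big[-a_j^\dagger\big(t+T(n_j+n_{j+1})\big)a_{j+1}+\tfrac P2a_j^{\dagger2}a_{j+1}^2+{\rm H.c.}\Big]\\
&+\sum_j\Big[\tfrac U2a_j^{\dagger2}a_j^2+Vn_jn_{j+1}+\tfrac W6a_j^{\dagger3}a_j^3\Big],
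\end{aligned}\tag{1}
$$

with $t>0$ and $N=\sum_jn_j$. The model of Ref. [3] has $P=W=0$ and $T\approx-V/10$. Throughout, $c$ and $C$ denote positive constants that may change from line to line.

On one bond we write $a=a_j$, $b=a_{j+1}$, and

$$
s=n_a+n_b,\quad X=a^\dagger b+{\rm H.c.},\quad Y=a^{\dagger2}b^2+{\rm H.c.},\quad A_k=a^{\dagger k}a^k+b^{\dagger k}b^k .
$$

Then $H$ is the sum of the bond operators

$$
h=-J_sX+\tfrac P2Y+\tfrac U4A_2+Vn_an_b+\tfrac W{12}A_3,\qquad J_s=t+T(s-1),\tag{2}
$$

each of which conserves $s$. With $Q_\lambda=a^2-\lambda ab+b^2$ and $I=i(a^\dagger b-b^\dagger a)$, normal ordering gives

$$
Q_\lambda^\dagger Q_\lambda=A_2+\lambda^2n_an_b-\lambda(s-1)X+Y,\qquad I^2=2n_an_b+s-Y.\tag{3}
$$

### A. Order parameters

With $\delta n_j=n_j-1$, the string and parity correlators are

$$
O_S(r)=\big|\langle\delta n_i\,e^{i\pi\sum_{k=i}^{i+r}\delta n_k}\,\delta n_{i+r}\rangle\big|,\qquad O_P(r)=\big|\langle e^{i\pi\sum_{k=i}^{i+r}\delta n_k}\rangle\big| .
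$$

Our reference states are those of Klümper, Schadschneider, and Zittartz [10]. For $x>0$ and $p=x/(1+x)$ they read

$$
\Psi_x=\sum_{\{n\}}{\rm Tr}(M^{n_1}\cdots M^{n_L})|n_1\dots n_L\rangle,\tag{4}
$$

where $M^0=\sqrt p\,\sigma^-$, $M^1=\sqrt{1-p}\,\mathbb 1$, $M^2=\sqrt p\,\sigma^+$, and $M^{n}=0$ for $n\ge3$.

In the infinite chain the occupations are distributed as $\delta n_j=(\xi_j-\xi_{j-1})/2$, where $\xi_j=\pm1$ is a Markov chain with flip probability $p$. Since $e^{i\pi\delta n_j}=\xi_{j-1}\xi_j$, for $r\ge1$ we have

$$
O_S(r)=p^2,\qquad O_P(r)=|1-2p|^{r+1},\qquad\langle\delta n_i\delta n_{i+r}\rangle=-p^2(1-2p)^{r-1}.\tag{5}
$$

There is thus string order, but neither parity nor density-wave order. The relation $(-1)^{n-1}(M^n)^{\mathsf T}=\sigma^yM^n\sigma^y$ gives the nontrivial inversion index of the Haldane phase [14].

We say that $H$ is a **Haldane insulator** if two conditions hold for all large $L$ divisible by a fixed integer.

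1. For some $\mu$, the operator $H-\mu N$ has a unique ground state in Fock space. This state has $N=L$ and a gap of at least $\gamma>0$, independent of $L$.
2. This operator can be deformed into a Hamiltonian with ground state $\Psi_x$, keeping the gap open and preserving particle number, translations, and reflection.

The neutral and charge gaps then obey $\Delta_n\ge\gamma$ and $\Delta_c\ge2\gamma$.

### B. Critical coefficients

For $T\ne0$ we define

$$
U_c=\begin{cases}V-\sqrt{V^2-8T^2},&V>3|T|,\\ 8|T|-2V,&V\le3|T|,\end{cases}\qquad\epsilon=U_c-U.\tag{6}
$$

For $V>3|T|$ we also set

$$
\lambda=\frac{4T}{U_c}=\zeta+\frac1\zeta\quad(|\zeta|<1),\qquad f=\frac{(1+\zeta^4)(1-\zeta^2)}{(1+\zeta^2)^3}.\tag{7}
$$

At $T=-V/10$ these give $U_c\approx0.0408V$, $\lambda\approx-9.80$, and $f\approx0.96$.

## III. Ground-state phase diagram

### A. Main results

**Theorem 1 (Haldane insulator).** *Let $T>-3t/8$, and choose $P>0$ such that*

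$$
\mathcal E\equiv t+2J_3-P-4J_2^2/P>-2\min(t,2J_3).\tag{8}
$$

*The choice $P=2J_2$ always qualifies. Set*

$$
U=2(\mathcal E+P),\qquad V=\mathcal E+2J_2^2/P,\qquad x=\sqrt2J_2/P.\tag{9}
$$

*Suppose that either*

*(a) $W$ is sufficiently large, or*

*(b) $T>0$, $P=t+2T$, and $W>16t$.*

*Then $H$ is a Haldane insulator in an open neighborhood of this point in the space of all six couplings. In case (b), Eq. (8) holds automatically, and the ground state at the point itself is exactly $\Psi_x$, with energy $\mathcal EL$.*

**Theorem 2 (collapse line).** *Let $P=W=0$ and $T\neq0$.*

*(i) If $U\ge U_c$, then $H\ge-(2t+U_c/2)N$.*

*(ii) If $U<U_c$, the ground-state energy at $N=L$ is at most $-cL^2$ for large $L$.*

*(iii) If $U<U_c$, $V>3|T|$, and $L$ is even, every $N$-particle ground state satisfies*

$$
\big\langle\max_jn_j\big\rangle\ge fN-\frac{4t(1+2/|\lambda|)+U_c}{\epsilon}.\tag{10}
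$$

**Theorem 3 (metastable configurations).** *Let $P=W=0$, $V\ge4|T|>0$, and $U<U_c$. For every sufficiently large $n$ and every multiple $L$ of $n$, there are at least $(n/2)^{L/n}$ orthonormal states $\Phi$ with $N=L$ and all $n_j\le n$. They have a common mean energy $E$, and*

$$
E\le-\big(\tfrac12\epsilon fn-C\big)L,\qquad\|(H-E)\Phi\|\le\sqrt L\,e^{-cn}.\tag{11}
$$

*The constants depend only on the couplings. In particular, at time $\tau$,*

$$\|e^{-iH\tau}\Phi-e^{-iE\tau}\Phi\|\le|\tau|\sqrt L\,e^{-cn}.$$

### B. The Haldane insulator

On any bond, $\Psi_x$ is supported on the span of

$$
|10\rangle+|01\rangle,\quad|11\rangle+x|20\rangle,\quad|11\rangle+x|02\rangle,\quad|21\rangle+|12\rangle.\tag{12}
$$

Let $\Pi$ project onto this span. To prove Theorem 1 we shift the bond operator:

$$
\tilde h=h+t-(s-1)(\mathcal E+t),\qquad\sum_j\tilde h_j=H-\mathcal EL-2(\mathcal E+t)(N-L).
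$$

We write $|mn\rangle_\pm=(|mn\rangle\pm|nm\rangle)/\sqrt2$. Inserting Eq. (9) gives the following matrix elements of $\tilde h$.

- For $s=0$, $\tilde h=\mathcal E+2t>0$.
- For $s=1$, $\tilde h=t(1-X)$.
- For $s=2$, $\tilde h=P|v\rangle\langle v|$ with $|v\rangle=|20\rangle-x|11\rangle+|02\rangle$.
- For $s=3$, the blocks in the bases $(|21\rangle_\pm,|30\rangle_\pm)$ are

$$
\tilde h_+=\begin{pmatrix}0&\sqrt3(P-J_3)\\ \sqrt3(P-J_3)&K\end{pmatrix},\quad
\tilde h_-=\begin{pmatrix}4J_3&-\sqrt3(P+J_3)\\ -\sqrt3(P+J_3)&K\end{pmatrix},\tag{13}
$$

  where $K=\mathcal E+3P-t+W/2$.
- For $s=4$, $\langle22|\tilde h|22\rangle=\mathcal E+4J_3>0$.

Hence $\tilde h$ annihilates the states (12), except for the off-diagonal part of $\tilde h_+$. We call that part $\Lambda$. It creates triply occupied sites.

*Case (b).* At $P=J_3$, single and pair tunneling into $|30\rangle_+$ cancel, so $\Lambda=0$. With $\eta=t/P\in(0,1)$ we have $\mathcal E=-t(1+\eta)$, which satisfies Eq. (8). For $W>6t$ we have $K>3P$, so $\tilde h_-$ is positive definite.

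It remains to prove positivity for all $s\ge4$. Comparing coefficients with Eq. (3) gives

$$
\tilde h=TQ_1^\dagger Q_1+t(1-\eta)\Big[1-s+\tfrac12(n_an_b+A_2)\Big]+t\Big[R+\tfrac{w}{12}A_3\Big],\tag{14}
$$

where $w=W/t$ and

$$
R=s-X-\tfrac12A_2+\tfrac12Y=2n_-(1-n_+).
$$

Here $n_\pm$ count the bosons in the modes $(a\pm b)/\sqrt2$. The first bracket in Eq. (14) is at least $1-\frac32s+\frac38s^2$, which is positive for $s\ge4$. For the second bracket there are three cases.

- If $s=2k+1\ge5$, then $R\ge-2k^2$ and $A_3\ge k(k-1)(2k-1)$. Hence $R\ge-\frac43A_3$, and $w>16$ suffices.
- If $s=2k\ge6$, then $R\ge-2k(k-1)$ and $A_3\ge2k(k-1)(k-2)$. Hence $w>12$ suffices.
- If $s=4$, the reflection-odd states have $R\ge-4$ and $A_3\ge6$, so $w>8$ suffices for them. On $(|22\rangle,|31\rangle_+,|40\rangle_+)$ the bracket is

$$
\begin{pmatrix}2&-\sqrt{12}&\sqrt{12}\\-\sqrt{12}&4+w/2&-2\\ \sqrt{12}&-2&2w-2\end{pmatrix}.
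$$

  Its leading minors are $2$, $w-4$, and $2w(w-8)$, all positive for $w>8$.

Thus $\tilde h\ge0$, and its kernel is exactly the span (12). This shows that $\Psi_x$ is a ground state with energy $\mathcal EL$.

*Comparison bound.* Let $\Theta$ project onto $n_a,n_b\le2$. In both cases of the theorem, $h'=\tilde h-\Lambda$ satisfies

$$
c\,(1-\Pi+wA_3)\le h'\le C\,(1-\Pi+wA_3),\qquad\|h'\Theta\|\le C.\tag{15}
$$

In case (b) this follows from the positivity just proved. Indeed, $h'=\frac W{12}A_3+O(s^2)$ at large $s$, and $A_3\ge cs^3$ for $s\ge5$.

In case (a) the same estimate handles all $s\ge5$ once $W$ is large. In the finitely many sectors $s\le4$, the operator $h'$ annihilates the range of $\Pi$ and is positive definite on the range of $\Theta-\Pi$. The other states are raised by at least $W/2$, while the off-diagonal elements do not depend on $W$. A Schur complement then gives Eq. (15) with constants independent of $W$.

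The Appendix derives uniqueness, the gap, and the open neighborhood from Eq. (15). This completes the proof of Theorem 1. ∎

### C. Collapse

We now set $P=W=0$ and prove Theorem 2. Define $\kappa$ and $\nu$ by

$$
(\kappa,\nu)=\begin{cases}(U_c/4,\;0),&V>3|T|,\\ \big(|T|/2,\;(3|T|-V)/2\big),&V\le3|T|,\end{cases}
$$

and put $\lambda=T/\kappa$. In both cases $U_c=4(\kappa+\nu)$ and $V=\kappa(\lambda^2+2)-2\nu$. By Eq. (3), the two-body part of $h$ is

$$
h^{(2)}=\kappa\big(Q_\lambda^\dagger Q_\lambda+I^2\big)+\nu(n_a-n_b)^2-\tfrac{U_c}4s-\tfrac\epsilon4A_2.\tag{16}
$$

Dropping the squares and using $X\le s$ gives

$$
H\ge-\frac\epsilon2\sum_jn_j(n_j-1)-\Big(2t+\frac{U_c}2\Big)N.\tag{17}
$$

This proves (i).

For an upper bound, place all $N$ bosons in one normalized real orbital $z$. The energy is $-2tN\sum_jz_jz_{j+1}+N(N-1)F(z)$, where

$$
F(z)=\sum_j\Big[\kappa(z_j^2-\lambda z_jz_{j+1}+z_{j+1}^2)^2+\nu(z_j^2-z_{j+1}^2)^2-\tfrac\epsilon2z_j^4\Big].\tag{18}
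$$

If $V\le3|T|$, take $z_j=({\rm sgn}\,T)^j/\sqrt d$ on $d$ consecutive sites. Then $F=-\epsilon/2d+O(d^{-2})$. If $V>3|T|$, take $z_j\propto\zeta^{|j|}$. All squares vanish and $F=-\epsilon f/2$, which remains negative after truncation to a long interval. For $\epsilon>0$ there is therefore a fixed orbital of finite support with $F<0$. This proves (ii).

On an even ring, $z_j\propto\zeta^{|j|}$ with $|j|\le L/2$ annihilates the squares exactly. It satisfies

$$
\sum_jz_jz_{j+1}=\frac2\lambda,\qquad\sum_jz_j^4=f\,\frac{1+\zeta^L}{1-\zeta^L}\ge f.
$$

The ground-state energy is thus at most $-\frac12\epsilon fN(N-1)+4tN/|\lambda|$. Combining this with Eq. (17) and with $\sum_jn_j(n_j-1)\le N(\max_jn_j-1)$ proves (iii). ∎

### D. Metastable configurations

To prove Theorem 3 we first construct one droplet on the infinite chain. The condition $V\ge4|T|$ implies $|\zeta|<1/3$, and hence $f>0.64$.

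Let $\ell=\lfloor n/20\rfloor$, $B=[-\ell,\ell]$, and $m=\lfloor n/2\rfloor+1$. For $N=n-1$ and $N=n$, let $\mathcal K_N$ be spanned by the Fock states with $N$ bosons, all in $B$, and $n_0\ge m$. Let $E_N$ and $\phi_N$ be the lowest eigenvalue and a normalized eigenvector of $H$ compressed to $\mathcal K_N$. In these particle-number sectors $\|H\|\le Cn^2$.

*Step 1: energy.* Use the condensate in the orbital $\zeta^{|j|}$, truncated to $B$. Its occupation $n_0$ is binomial with success probability $z_0^2\ge f>0.64$. Projecting onto $\mathcal K_N$ therefore changes the state by an exponentially small amount, and

$$
E_N\le-\tfrac12\epsilon fn^2+Cn.\tag{19}
$$

*Step 2: the droplet is pinned.* If $m\le n_0\le0.7n$, then $\sum_jn_j^2\le n_0^2+(n-n_0)^2\le0.58n^2$. By Eqs. (17) and (19), $H-E_n\ge cn^2$ on this subspace.

Let $\phi^{(i)}$ be the component of $\phi_n$ with $n_0=i$, and let $S_k=\sum_{i\le k}\|\phi^{(i)}\|^2$. Take the inner product of the eigenvalue equation with $\sum_{i\le k}\phi^{(i)}$. Since $H$ changes $n_0$ by at most one, for $k\le0.7n$ we obtain

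$$
cS_k\le C\|\phi^{(k)}\|\,\|\phi^{(k+1)}\|\le C(S_{k+1}-S_{k-1}).
$$

Hence $S_{k+1}\ge(1+c)S_{k-1}$, and iteration gives $S_m\le e^{-cn}$.

*Step 3: each boson is strongly bound.* Use $a_j^\dagger\phi_{n-1}\in\mathcal K_n$ as trial states and sum over $j\in B$. With $\Delta=E_{n-1}-E_n$ this gives

$$
-\Delta\,(n+2\ell)\le\sum_{j\in B}\big\langle[H,a_j^\dagger]a_j+[a_j,[H,a_j^\dagger]]\big\rangle_{\phi_{n-1}}.
$$

The first terms sum to the one-body energy plus twice the two-body energy, which is $2E_{n-1}+O(n)$. The second terms form a one-body operator of norm $O(n)$. Since $n+2\ell\le1.1n$, Eq. (19) yields $\Delta\ge0.58\,\epsilon n$ for large $n$.

*Step 4: the tails decay.* We use an Agmon-type weighted estimate, with all averages taken in $\phi_n$. For $j\ne0$ we have $a_j\phi_n\in\mathcal K_{n-1}$, so

$$
\Delta\langle n_j\rangle\le-\langle a_j^\dagger[a_j,H]\rangle.
$$

Multiply by $e^{\alpha|j|}$, with $0<\alpha\le1$, and sum over $j\neq0$. The left side becomes $\Delta\Sigma$, where $\Sigma=\sum_{j\ne0}e^{\alpha|j|}\langle n_j\rangle$.

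On the right side, the two bonds touching the origin contribute $O(n^2)$. Any other bond, whose two weights have mean $\bar g$, contributes

$$
-\bar g\,\langle-tX+2h^{(2)}\rangle+O\big(\alpha\bar g\langle s^2\rangle\big).
$$

On such a bond $s\le n/2$, and Eq. (16) gives $2h^{(2)}\ge-\frac\epsilon2s^2-Cs$. Also $\sum\bar g\langle s\rangle\le2e^\alpha\Sigma$. Therefore

$$
\Delta\Sigma\le e^\alpha\big(\tfrac12\epsilon n+C\alpha n+C\big)\Sigma+Cn^2.
$$

For a small fixed $\alpha$, Step 3 now gives $\Sigma\le Cn$. In particular, $\langle n_{\pm\ell}\rangle\le e^{-cn}$.

*Step 5: arrays.* The vector $(H-E_n)\phi_n$ is orthogonal to $\mathcal K_n$. It arises only from components with $n_0=m$ or with a boson at $\pm\ell$. By Steps 2 and 4 its norm is at most $e^{-cn}$.

Divide the ring into cells of $n$ sites. In each cell place a translate of $\phi_n$ such that $B$ and its two neighboring sites lie inside the cell. There are at least $n/2$ possible centers. Different centers give orthogonal states, because the center holds more than half of the bosons in the cell.

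The bonds between cells are empty, so the energies add to $E=(L/n)E_n$. The error vectors of different cells are orthogonal, so their squared norms add. This proves Eq. (11), and Duhamel's formula gives the bound on the time evolution. ∎

### E. Discussion

The instability is invisible to a uniform mean-field analysis. That analysis gives the stability condition $U+2V\ge8|T|$, which holds for every $U\ge0$ at $T=-V/10$. The unstable orbitals are instead strongly modulated. At $U=U_c$, every orbital with $z_{j+1}/z_j=\zeta^{\pm1}$ has $F=0$. An even ring therefore carries $\binom{L}{L/2}$ condensates with exactly the same energy, $-4tN/\lambda$.

Below $U_c$, truncation cannot be controlled. Equations (11) and (17) place the ground-state energy per site at cutoff $n_{\max}$ between $-\frac12\epsilon n_{\max}-C$ and $-\frac12\epsilon fn_{\max}+C$. The effect is already large at the sizes used in Ref. [3]. For $U=0$, $V=4t$, $T=-0.4t$, and $N=L=100$, Eq. (10) gives a mean peak occupation of at least 65.

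Theorems 2 and 3 identify the lowest-$U$ part of the region called phase separation in Ref. [3]. They do not locate its upper boundary. For $T=-V/10$, the particular examples displayed there lie above $U_c$.

An example of Theorem 1(b) is $(T,P,U,V)=(\frac12,2,1,\frac34)\,t$, for which $O_S\approx0.265$. For $t\ll T$ one has $U\approx4T$, so the required ratio $W/U$ becomes arbitrarily small. An example of case (a), with the dipolar sign of $T$ and repulsive interactions, is $(T,P,U,V)=(-0.1,\,1.35,\,0.4,\,0.05)\,t$.

At $W=\infty$ the surface (9) belongs to the solvable family of Ref. [10]. The new ingredients here are the cancellation of triple occupancy, the control of all higher occupations, and stability without a cutoff. The pair tunneling required is comparable to $t$ or larger. We do not prove the existence of the HI at $P=W=0$.

## IV. Conclusion

We have determined the exact stability boundary of the Bose-Hubbard chain with nearest-neighbor interaction and correlated tunneling. At the dipolar ratio $T=-V/10$ it lies at $U\approx0.041V$. Below it, a single site holds more than 95% of the bosons in the ground state of a large system, and exponentially many droplet arrays are long lived.

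With pair tunneling and finite three-body repulsion, the untruncated chain has a provable Haldane insulator on an open set that meets every ratio $T/t>-3/8$. A proof without these two terms remains open.

## Appendix: Stability of the gap

We use two published results.

**Gap of matrix-product chains [15].** Suppose that the states generated by an injective matrix-product tensor span the kernel of $\sum_j(1-\Pi_j)$ on every open chain. Then the gap above this kernel is at least some $\gamma_0>0$, independent of the length.

**Yarotsky's theorem** (Ref. [11], Theorem 2, in one dimension with $\varkappa=2$). Let each site, possibly infinite-dimensional, carry a vector $\omega$ and an orthogonal partition of unity containing $|\omega\rangle\langle\omega|$. Let $h_k^0$ be translates of a finite-range function of the product partition. Assume that $h^0_k$ annihilates the product of the $\omega$ on its support and is at least 1 on the orthogonal complement. Add translation-invariant terms $\varphi_k^r+\varphi_k^b$ with the same support, such that

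$$
\pm\varphi_k^r\le\alpha h_k^0,\qquad\|\varphi_k^b\|\le\delta_*(1-\alpha)^4,
$$

where $0<\alpha<1$ and $\delta_*>0$ depends only on the range. Then the ground state on a ring is unique, with a gap bounded below independently of the length.

### 1. Open chains

Consider a state annihilated by every $1-\Pi_j$. By Eq. (12), its amplitudes vanish whenever an occupation exceeds 2 or a bond reads $00$ or $22$. They are invariant under $10\leftrightarrow01$ and $21\leftrightarrow12$, and they obey

$$
\psi(\dots20\dots)+\psi(\dots02\dots)=x\,\psi(\dots11\dots).
$$

An amplitude therefore depends only on the word left after deleting the 1's. It vanishes unless 0 and 2 alternate in that word. The last relation reduces every amplitude to those of the words $0$, $2$, $02$, and $20$.

The kernel on $l$ sites is thus spanned by the four independent vectors

$$
\Psi^{(l)}_{\alpha\beta}=\sum_{\{n\}}(M^{n_1}\cdots M^{n_l})_{\alpha\beta}\,|n_1\dots n_l\rangle,\qquad\alpha,\beta\in\{0,1\},
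$$

and Ref. [15] applies. Its bound extends to unrestricted occupations, with $\gamma_0\le1$. Indeed, $\sum_j(1-\Pi_j)$ commutes with the projector onto all $n_j\le2$ and is at least 1 on the complement.

### 2. Coarse graining

**Lemma.** *Fix $x$ and the constants in Eq. (15). There are $\delta>0$ and an even integer $l$, independent of $w\ge1$, with the following property. Let $h'$ obey Eq. (15). Let $v_j$ and $u_j$ be Hermitian, have period two, act on six consecutive sites, and satisfy*

$$
\|v_j\|\le\delta,\qquad\pm u_j\le\delta\sum_{i\in{\rm supp}\,u_j}a_i^{\dagger3}a_i^3.
$$

*Then $\sum_j(h_j'+v_j+u_j)$ has a unique ground state and a uniform gap on long rings whose length is divisible by $l$.*

*Proof.* We adapt the blocking argument of Ref. [11] to unbounded occupations. Divide the ring into blocks of $l\ge6$ sites, and let $D_k$ be the sum of $a_i^{\dagger3}a_i^3$ over block $k$.

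The squared norms of the $\Psi^{(l)}_{\alpha\beta}$ are $\frac12[1\pm(1-2p)^l]$. Their only nonzero overlap is $\langle\Psi_{00}^{(l)}|\Psi_{11}^{(l)}\rangle=(1-p)^l$. Hence $\sqrt2\,\Psi^{(l)}_{\alpha\beta}$ lie within $O(\theta^l)$ of orthonormal vectors $e_{\alpha\beta}\in\ker D_k$, for some $\theta<1$.

Complete these vectors to an eigenbasis of $D_k$, using Fock states outside its kernel. Label this basis by pairs of nonnegative integers as follows.

- For $q\ge2$, the labels $(q,0)$ and $(q,1)$ denote $2q$ bosons on the first or second site of an otherwise empty block.
- The labels $(0,q)$ and $(1,q)$ denote the analogous states with $2q+1$ bosons.
- All remaining basis vectors receive labels with both entries at least 2.

Each block is now a tensor product of a left and a right factor, and $D_k$ does not distinguish the label 0 from the label 1.

Define a new site $k$ from the right factor of block $k$ and the left factor of block $k+1$. Put $\omega=(|0,0\rangle+|1,1\rangle)/\sqrt2$ and $g_k=1-|\omega\rangle\langle\omega|$ on this site. Then

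$$
h_k^0=g_{k-1}+g_k+g_{k+1}+w(D_k+D_{k+1})
$$

meets Yarotsky's hypotheses. The required partition merges the labels 0 and 1 on each factor and then splits off $\omega$.

Let $H_k'$ be the sum of the $h'_j$ within blocks $k$ and $k+1$, with weight 1 on the joining bond and $1/2$ on the others. Thus $\sum_kH_k'=\sum_jh_j'$. Let $\Pi_k^{\rm MP}$ project onto the four vectors $\Psi^{(2l)}_{\alpha\beta}$. Equation (15) and the open-chain gap give

$$
c_1\big[1-\Pi_k^{\rm MP}+w(D_k+D_{k+1})\big]\le H_k'\le Cl\big[1-\Pi_k^{\rm MP}+w(D_k+D_{k+1})\big],\tag{A1}
$$

with $c_1>0$ independent of $l$ and $w$.

Since $\Psi^{(2l)}_{\alpha\beta}=\sum_q\Psi^{(l)}_{\alpha q}\otimes\Psi^{(l)}_{q\beta}$, the projector $\Pi_k^{\rm MP}$ is within $O(\theta^l)$ of the projector $\Pi_k^0$ onto the vectors $|\alpha\rangle\otimes\omega\otimes|\beta\rangle$, with $\alpha,\beta\in\{0,1\}$. The latter satisfies

$$
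g_k\le1-\Pi_k^0\le g_{k-1}+g_k+g_{k+1}.
$$

Choose a unitary $G_k=1+O(\theta^l)$ that maps $\Pi_k^{\rm MP}$ to $\Pi_k^0$ and equals the identity outside $\ker(D_k+D_{k+1})$. The bound on $h'\Theta$ implies $\|G_kH_k'G_k^\dagger-H_k'\|\le Cl\theta^l$. Now set

$$
\hat H_k=G_kH_k'G_k^\dagger+\sum_ju_j+\tfrac{c_1}3(g_{k-1}-2g_k+g_{k+1}),
$$

where the sum contains the $u_j$ whose support starts in block $k$. The last term sums to zero around the ring. For $6\delta\le c_1/2$, Eq. (A1) gives

$$
\tfrac{c_1}3h_k^0\le\hat H_k\le C_1l\,h_k^0 .
$$

Divide the full Hamiltonian by $C_1l$ and take $\varphi_k^r=\hat H_k/(C_1l)-h_k^0$. Then $1-\alpha=c_1/(3C_1l)$, and the remainder has $\|\varphi_k^b\|\le C(\theta^l+\delta)$. Choosing first $l$ large and then $\delta$ small meets Yarotsky's condition. ∎

### 3. Completion of Theorem 1

Consider a six-site term that conserves the number $\mathcal N$ of bosons on its support. Suppose its norm in each sector is at most $\delta'(1+\mathcal N)^3$. Its part with $\mathcal N\le12$ is bounded. For $\mathcal N>12$ one has $\sum_ia_i^{\dagger3}a_i^3\ge c\,\mathcal N^3$. For small $\delta'$ the term therefore has the form $v_j+u_j$ of the Lemma. Small changes of the six couplings are of this kind, which settles the gap in case (b).

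In case (a) we remove $\Lambda$ by a Schrieffer-Wolff rotation. Let $H_W=\frac W6\sum_ia_i^{\dagger3}a_i^3$, and on bond $j$ define

$$
\mathcal S_j=\frac{\sqrt3(P-J_3)}W\Big(|30\rangle_+\,{}_+\langle21|-{\rm H.c.}\Big),\qquad\text{so that}\quad[\mathcal S_j,H_W]=-\Lambda_j .
$$

Conjugate with $e^{\mathcal S_j}$ on all even bonds and then on all odd bonds. This maps $H_W$ to $H_W-\sum_j\Lambda_j$, up to bounded local terms of order $1/W$. Every other bond term changes by a number-conserving six-site operator of norm at most $C(1+\mathcal N)^2/W$.

The rotated Hamiltonian is thus $\sum_jh_j'$ plus terms covered by the Lemma once $W$ is large. This remains true after a sufficiently small change of the couplings.

The same estimates hold while that change is reduced to zero, and then while $\Lambda$ is scaled to zero. Before the rotation, this path preserves particle number, translations, and reflection. It ends at $\sum_jh_j'$, whose ground state is $\Psi_x$. The ground state stays unique along the path, so by continuity it has $N=L$ throughout. Both conditions of Sec. II A follow. ∎
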